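\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}

\title{Invariance and amenability in non-microstates free entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

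\begin{document}

\maketitle
\begin{abstract}
We determine to what extent non-microstates strong 1-boundedness over a subalgebra $N$ depends on the generators. The identity
$$W^*(N,\bX+\sqrt t\bS)=W^*(N,\bX,\bS)\qquad(t>0)$$
of Major and Shlyakhtenko depends only on the $*$-algebra generated by $N$ and $\bX$. So does finiteness of $\chi^*(\bX:N)$, among tuples of a given length. Neither is a von Neumann algebra invariant: we construct a $\mathrm{II}_1$ factor, generated over a diffuse abelian $N$ by either of two self-adjoints $x$ and $z$, such that the identity holds for $x$ while $\chi^*(z:N)>-\infty$. We also prove that free Fisher information detects amenability. A tracial von Neumann algebra is amenable if and only if $\Phi^*(\bX+\bS)\geq d-8$ for every $d$ and every self-adjoint $d$-tuple $\bX$ in it.
\end{abstract}

\section{Introduction}

Two theorems of Jung tie microstates to the structure of a von Neumann algebra. The first says that strong 1-boundedness passes from one generating set to all others \cite{Jun07a} (see also \cite{Hay18}). The second says that a Connes-embeddable algebra is amenable exactly when its microstates form, approximately, a single unitary orbit \cite{Jun07b}. The first has become more important now that the free group factors are known to be isomorphic \cite{OAI26a}, since the numerical value of free entropy dimension is then not an invariant. We ask what becomes of these theorems for Voiculescu's non-microstates entropy $\chi^*$ \cite{Voi98a}.

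Let $N\subseteq M$ be tracial von Neumann algebras, $\bX$ a self-adjoint $d$-tuple in $M$, and $\bS$ a free $(0,1)$-semicircular $d$-tuple, free from $M$. Write $E_t$ for the trace-preserving conditional expectation onto $W^*(N,\bX+\sqrt t\bS)$, and put
$$m_\bX(t)=\norm{\bX-E_t\bX}_2^2=\sum_i\norm{x_i-E_tx_i}_2^2 .$$
By \cite[Corollary 3.9]{Voi98a} the conjugate variables of $\bX+\sqrt t\bS$ relative to $N$ are $t^{-1/2}E_ts_i$. Hence the free Fisher information is
\begin{equation}\label{fisher}
\Phi^*(\bX+\sqrt t\bS:N)=\frac1t\norm{E_t\bS}_2^2=\frac dt-\frac{m_\bX(t)}{t^2}.
\end{equation}
Major and Shlyakhtenko \cite{MS25} proved that $M=W^*(\bX)$ is strongly 1-bounded if, for some diffuse hyperfinite $N$, the error $m_\bX$ vanishes identically, i.e.\ if
\begin{equation}\label{rec}
\bX\subset W^*(N,\bX+\sqrt t\bS)\quad\text{for all }t>0.
\end{equation}
They verified (\ref{rec}) for all generators in the presence of a Cartan subalgebra or property $\Gamma$, and for particular generators in other cases. Jung's first theorem suggests that the choice of generators should not matter.

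We show that it does not matter up to polynomial changes, and that beyond these it matters as much as it can. If $\bX$ and $\bZ$ generate the same $*$-algebra together with $N$, then $m_\bX$ and $m_\bZ$ are comparable up to a change of time (Theorem \ref{thm:alg}). Thus (\ref{rec}), non-microstates 1-boundedness over $N$, and the vanishing of $\delta^*(\bX:N)$ are algebraic invariants. The same holds at the opposite extreme: finiteness of $\chi^*$ survives every invertible polynomial change of variables, with no Connes embedding or convexity hypothesis. On the other hand, both extremes occur in a single inclusion $N\subset M$, with one generator each (Theorem \ref{thm:ex}). So the analogue of Jung's first theorem over $N$ is false. His second theorem does have an analogue, valid for all tracial algebras: for $N=\C$, the supremum of $m_\bX(1)$ over all tuples in $M$ is at most $8$ if $M$ is amenable, and infinite otherwise (Theorem \ref{thm:amen}).

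Algebraic invariance is known for the microstates dimension $\delta_0$ \cite{Voi98b}, and for $\delta^*$ of group algebras \cite{MiSh05}. Shlyakhtenko \cite{Shl26} has found generators of $L(\mathbb F_2)$ with $\delta^*=1$. That example does not address our question, because no generators of $L(\mathbb F_2)$ satisfy (\ref{rec}) over a diffuse hyperfinite $N$ \cite{MS25}.

Our main tool is a description of $L^2(W^*(N,\bX+\sqrt t\bS))$ as a space of Taylor expansions at $\bX$, on which polynomial substitutions act by contractions. It is a variant of the free Segal--Bargmann transform \cite{Bia97,Ceb13}. The cumulant expansion in Lemma \ref{lem:cum} is a form of the infinite-order Stein identity used by OpenAI \cite{OAI26b} and Jekel \cite{Jek26} to separate $\chi$ from $\chi^*$; see also \cite{Ans04}. We also take from those two papers the idea that a faint commuting variable can be invisible to $\Phi^*$. Generators of small dimension that commute with large finite groups appear in \cite{Shl26}.

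Throughout, $N$ is held fixed when the generators change. We do not decide whether the existence of \emph{some} diffuse hyperfinite $N$ satisfying (\ref{rec}) depends on the generators.

\section{Main Results}

We first prove the three theorems in terms of $m_\bX$ and $\Phi^*$. Their consequences for $\chi^*$ and $\delta^*$ are collected in the last subsection. Subalgebras are unital, and inner products are linear in the first variable.

Let $\bX=(x_i)_{i\in I}$ be a finite or countable family of self-adjoints in $(M,\tau)$, and let $\widetilde M=M*W^*(\bS)$. Let $M\ip{\be}$ be the algebra obtained by freely adjoining symbols $e_i$, $i\in I$, to $M$. Give it the inner product
$$\ip{a_0e_{i_1}a_1\cdots e_{i_n}a_n,\;b_0e_{j_1}b_1\cdots e_{j_p}b_p}=\delta_{np}\prod_k\delta_{i_kj_k}\prod_k\tau(b_k^*a_k),$$
and call the completion $\cF$. Left multiplication by $e_i$ is an isometry $\ell_i$ of $\cF$, and $\ell_i^*a\ell_j=\delta_{ij}\tau(a)$ for $a\in M$. We use the standard identification $L^2(\widetilde M)=\cF$, in which $M$ acts on the left, $s_i=\ell_i+\ell_i^*$, and the trace vector is $1$ (see \cite{Shl99}). The element $as_ib$ corresponds to $ae_ib$. Let $N\ip{\mathbf T}$ be the non-commutative polynomials with coefficients in $N$, and set
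$$\cV_\bX(t)=\{Q(\bX+\sqrt t\be):Q\in N\ip{\mathbf T}\}\subset\cF .$$

\begin{lem}\label{lem:fock}
The closure of $\cV_\bX(t)$ is $L^2(W^*(N,\bX+\sqrt t\bS))$.
\end{lem}
\begin{proof}
Let $\cV_n$ be the part of $\cV_\bX(t)$ coming from polynomials of degree at most $n$, with $\cV_{-1}=0$. If $Q=b_0T_{i_1}b_1\cdots T_{i_n}b_n$, expanding according to the first occurrence of a symbol gives
$$\ell_i^*Q(\bX+\sqrt t\be)=\sqrt t\sum_{k:\,i_k=i}\tau(b_0x_{i_1}b_1\cdots x_{i_{k-1}}b_{k-1})\,(b_kT_{i_{k+1}}\cdots T_{i_n}b_n)(\bX+\sqrt t\be).$$
So $\ell_i^*\cV_n\subseteq\cV_{n-1}$. Now $(x_i+\sqrt ts_i)\zeta=(x_i+\sqrt te_i)\zeta+\sqrt t\ell_i^*\zeta$. By induction, $Q(\bX+\sqrt t\bS)1-Q(\bX+\sqrt t\be)\in\cV_{n-1}$ whenever $\deg Q\le n$. A second induction shows that $\cV_n=\{Q(\bX+\sqrt t\bS)1:\deg Q\leq n\}$.
\end{proof}

The vectors $e_w=e_{w_1}\cdots e_{w_n}$, for $w\in I^n$ and $n\geq0$, are orthonormal. For a self-adjoint $y\in M$, define a function on $I^n$ by the free cumulants
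$$K_n(y)(w)=\kappa_{n+1}(y,x_{w_1},\dots,x_{w_n}).$$

\begin{lem}\label{lem:cum}
If $N=\C$ and $\zeta\in\cV_\bX(t)$, then
$$\ip{\zeta,y}=\sum_{n\geq0}t^{-n/2}\sum_{w\in I^n}K_n(y)(w)\ip{\zeta,e_w}.$$
\end{lem}
\begin{proof}
It is enough to take $\zeta=(x_{i_1}+\sqrt te_{i_1})\cdots(x_{i_p}+\sqrt te_{i_p})$. A subset $V\subseteq\{1,\dots,p\}$ determines a subword $i_V$, and cuts the remaining letters into intervals. Let $c_V$ be the product, over these intervals, of the traces of the corresponding monomials in $\bX$. Then $\ip{\zeta,e_w}=t^{\abs w/2}\sum_{V:\,i_V=w}c_V$. In the moment-cumulant formula for $\ip{\zeta,y}=\tau(yx_{i_1}\cdots x_{i_p})$, group the partitions by the block containing $y$. This gives $\ip{\zeta,y}=\sum_VK_{\abs V}(y)(i_V)c_V$.
\end{proof}

\subsection{Polynomial changes of generators}

In this subsection $N$ is any von Neumann subalgebra of $M$; the case $N=\C$ is allowed.

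\begin{thm}\label{thm:alg}
Let $\bX$ and $\bZ$ be finite self-adjoint tuples which generate, together with $N$, the same $*$-algebra. There are constants $C_0,C$ with the following properties.
\begin{enumerate}[(a)]
\item For each $r>0$ there is $t>0$ with $m_\bX(r)\leq C\,m_\bZ(t)$. If $r\leq1$, one can take $t=C_0r$.
\item If $\bX$ and $\bZ$ have the same length and $\liminf_{r\to0}r\,\Phi^*(\bX+\sqrt r\bS:N)=0$, then
$$\Phi^*(\bZ+\sqrt{C_0r}\,\bS:N)\leq C\left[\Phi^*(\bX+\sqrt r\bS:N)+1\right]\qquad(0<r\leq1).$$
\end{enumerate}
\end{thm}
\begin{proof}
Write $\bZ=P(\bX)$ and $\bX=Q(\bZ)$, where $P,Q$ are tuples of polynomials over $N$. Let $d,d'$ be the lengths of $\bX,\bZ$, and let $\be'$ and $\cF'$ be the symbols and the Fock space attached to $\bZ$. Let $\Theta:M\ip{\be'}\to M\ip{\be}$ be the homomorphism which fixes $M$ and sends $e_j'$ to
$$g_j=t^{-1/2}\left[P_j(\bX+\sqrt r\be)-P_j(\bX)\right].$$
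Then $\Theta(R(\bZ+\sqrt t\be'))=(R\circ P)(\bX+\sqrt r\be)$ for any polynomial $R$, so $\Theta\cV_\bZ(t)\subseteq\cV_\bX(r)$.

Each $g_j$ is a finite sum of monomials $a_0e_{i_1}a_1\cdots e_{i_n}a_n$ with $n\geq1$. Let $\omega$ be the sum of the numbers $\prod_k\norm{a_k}$ over all these monomials and all $j$. For fixed $r$ we have $\omega\leq1$ once $t$ is large, and for $r\leq 1$ it suffices to take $t=C_0r$. We claim that $\Theta$ is then a contraction from $\cF'$ to $\cF$.

Splitting off the first symbol of each word gives
$$\cF=L^2(M)\oplus\left(L^2(M)\otimes\C^d\otimes\cF\right),$$
and similarly for $\cF'$. If $g$ is a monomial as above, the map $a\otimes\zeta\mapsto ag\zeta$ from $L^2(M)\otimes\cF$ to $\cF\ominus L^2(M)$ has norm at most $\prod_k\norm{a_k}$. Indeed, it is the tensor product of right multiplication by $a_0$ with left multiplication by $a_1e_{i_2}\cdots a_n$. So the map $G:a\otimes\delta_j\otimes\zeta\mapsto ag_j\zeta$, defined on $L^2(M)\otimes\C^{d'}\otimes\cF$, has norm at most $\omega\le1$. In the above decomposition
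$$\Theta=\mathrm{id}\oplus G\circ(1\otimes1\otimes\Theta),$$
and the claim follows by induction on the degree.

(a): Since $\Theta$ is a contraction fixing $M$, Lemma \ref{lem:fock} gives the data processing inequality
\begin{equation}\label{dp}
\dist_2\big(y,W^*(N,\bX+\sqrt r\bS)\big)\leq\dist_2\big(y,W^*(N,\bZ+\sqrt t\bS)\big)\qquad(y\in M).
\end{equation}
Take $y=x_i=Q_i(\bZ)$. If $\widehat{\bZ}$ is the expectation of $\bZ$ onto $W^*(N,\bZ+\sqrt t\bS)$, the right side is at most $\|Q_i(\bZ)-Q_i(\widehat\bZ)\|_2$. This is bounded by a constant times $m_\bZ(t)^{1/2}$, because polynomials are $\norm\cdot_2$-Lipschitz on operator norm balls.

(b): Let $p_r$ be the projection onto $\overline{\cV_\bX(r)}$. Call a vector \emph{algebraic} if it is a finite sum of vectors $ae_ib$, with $a,b$ in the algebra generated by $N$ and $\bX$. Write such $a,b$ as polynomials in $\bX$. Evaluating these at $\bX+\sqrt r\bS$ instead changes them by $O(\sqrt r)$ in norm. So for algebraic $\xi$,
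\begin{equation}\label{algvec}
\norm{p_r\xi}\leq C_\xi\left(\norm{E_r\bS}_2+\sqrt r\right)\qquad(0<r\leq1).
\end{equation}

Let $\cF_1,\cF_1'$ be the degree one subspaces. Let $J_P:\cF_1'\to\cF_1$ be the bounded $M$-bimodule map sending $e_j'$ to the degree one part of $P_j(\bX+\be)$. Define $J_Q:\cF_1\to\cF_1'$ in the same way. The polynomial $R_i=Q_i\circ P-T_i$ vanishes at $\bX$. As $r\to0$, the vectors $r^{-1/2}R_i(\bX+\sqrt r\be)\in\cV_\bX(r)$ therefore converge to the algebraic vector $\xi_i=J_PJ_Qe_i-e_i$. Hence $p_r\xi_i\to\xi_i$. But $p_r\xi_i\to0$ along a sequence, by (\ref{algvec}), (\ref{fisher}) and the hypothesis. Thus $J_PJ_Q=1$. Both $\cF_1$ and $\cF_1'$ are sums of $d$ copies of the coarse $M$-bimodule, whose bimodule endomorphisms form a finite von Neumann algebra. So $J_QJ_P=1$ as well.

Take $t=C_0r$, and let $\zeta\in\cV_\bZ(t)$ have degree one part $\zeta_1$. The degree one part of $\Theta\zeta$ is $C_0^{-1/2}J_P\zeta_1$. Therefore
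$$\abs{\ip{\zeta,e_j'}}=\abs{\ip{J_P\zeta_1,J_Q^*e_j'}}=C_0^{1/2}\abs{\ip{\Theta\zeta,J_Q^*e_j'}}\leq C_0^{1/2}\norm\zeta\norm{p_rJ_Q^*e_j'}.$$
The vector $J_Q^*e_j'$ is algebraic. Taking the supremum over unit vectors $\zeta$ and using (\ref{algvec}) and (\ref{fisher}) proves (b).
\end{proof}

\subsection{Dependence on the generators}

\begin{thm}\label{thm:ex}
There are a separable $\mathrm{II}_1$ factor $M$, a diffuse abelian subalgebra $N$, and self-adjoints $x,z\in M$ such that:
\begin{enumerate}[(a)]
\item $W^*(N,x)=W^*(N,z)=M$;
\item $M\subset W^*(N,x+\sqrt ts)$ for every $t>0$;
\item $\Phi^*(z+\sqrt ts:N)\leq Ct^{-1+1/48}$ for $0<t\leq1$;
\item if $y$ is a $(0,1)$-semicircular element generating $N$, then $\Phi^*(y+\sqrt ts_1,z+\sqrt ts_2)\leq Ct^{-1+1/288}$ for $0<t\leq1$.
\end{enumerate}
\end{thm}

The algebra $M$ will contain infinite chains of ``keys'', each commuting with the next. An approximation to one key lets us filter noise out of the previous one. In $x$ the keys far along a chain stand out above any fixed noise, and the whole chain is recovered. In $z$ they are faint, and the filtering never starts.

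\textbf{The algebra.} Let $H=\bigoplus_{n\geq1}\Z/2\Z$, and let $H_r$ be the sum of the first $r$ summands. A binary word $a$ of length $\abs a$ defines a character $\varepsilon_a(h)=(-1)^{\sum_{n\leq\abs a}a_nh_n}$ of $H$. Two words are \emph{comparable} if one is a prefix of the other.

A \emph{chain} is a pair $\lambda=(j,c)$, where $j\geq1$ is odd and $c\in\{0,1\}^{6j}$. We call $j$ its \emph{generation}. Each chain has two kinds of labels $o$, and each label carries a word $a(o)$:
\begin{itemize}
\item The \emph{keys} are $o=(\lambda,i)$ with $i\geq0$. Put $q=q(o)=4^ij$. The word $a(o)$ is $0^q1c$, followed by enough zeros to have length $8q$.
\item The \emph{leaves} are $o=(\lambda,b)$ with $b\in B_j$, and $a(o)=b$. Here $B_j$ is the set of words of length $8j$ that do not begin with $0^{k_j}$, where $k_j=\lceil j/16\rceil$.
\end{itemize}
Since $j$ is odd, $q$ determines $j$ and $i$. Looking at the position of the first $1$, we see that:
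\begin{enumerate}[(W1)]
\item Distinct keys have incomparable words, and so do any two distinct labels of the same chain.
\item If the word of a key $o$ is comparable to the word $b$ of a leaf of generation $j'$, then $j'>16\,q(o)$ and $a(o)$ is a prefix of $b$.
\end{enumerate}

Let $\mathcal G$ be the graph whose vertices are the pairs $(o,g+H_{\abs{a(o)}})$, $g\in H$. For each $g$, join the vertex of a leaf $(\lambda,b)$ to that of the key $(\lambda,0)$, and the vertex of $(\lambda,i)$ to that of $(\lambda,i+1)$. Every vertex is thereby joined to exactly one vertex above it, so $\mathcal G$ is a forest.

Let $\Gamma=W^*(x_v:v\in\mathcal G)$ be the graph product over $\mathcal G$ of $(0,1)$-semicircular elements $x_v$. Adjacent generators commute, and sets of generators with no edges between them are free. The moment $\tau(x_{v_1}\cdots x_{v_n})$ is the number of \emph{admissible} pairings of $\{1,\dots,n\}$: those in which paired positions carry the same vertex and crossing pairs carry adjacent vertices \cite{Mlo04,SW16}. The formula
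$$\alpha_h\big(x_{(o,\,g+H_{\abs{a(o)}})}\big)=\varepsilon_{a(o)}(h)\,x_{(o,\,h+g+H_{\abs{a(o)}})}$$
defines a trace-preserving action of $H$ on $\Gamma$. We set $M=\Gamma\rtimes_\alpha H$ and $N=L(H)=W^*(u_h:h\in H)$.

Write $x_o$ for the generator with label $o$ and $g=0$. For a word $a$, put
$$\Pi_a=2^{-\abs a}\sum_{h\in H_{\abs a}}\varepsilon_a(h)\Ad u_h .$$
Then $\Pi_ax_o=x_o$ if $a$ is a prefix of $a(o)$, and $\Pi_ax_o=0$ if the two words are incomparable.

\textbf{The generators.} Both $x$ and $z$ have the form
$$\sum_o\left(\gamma_o2^{-\abs{a(o)}}\right)^{1/2}x_o .$$
For a leaf of generation $j$ we take $\gamma_o=2^{-7j}$ in both cases. For a key we take
$$\gamma_o=2^{q(o)}\ \text{ in }x,\qquad\qquad\gamma_o=2^{-15q(o)}\ \text{ in }z.$$
There are at most $2^{14j}$ leaves of generation $j$. They contribute a semicircular element of variance at most $2^{-j}$. There are at most $2^{6q}$ keys with a given $q$, all in different chains. They contribute a semicircular element of variance at most $2^{-q}$. Grouped in this way, both series converge in norm.

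We need two standard observations. First, in $M*W^*(s)$ put $s_h=u_hsu_h^*$. The algebra $\Gamma$ and the elements $s_h$, $h\in H$, are freely independent, since an alternating centered word in them is also one in $M$ and $W^*(s)$. The dual action of $\widehat H$ extends to $M*W^*(s)$ fixing $s$, so the spaces $W^*(\Gamma,s_g:g\in H)\,u_h$ are mutually orthogonal.

Second, for a self-adjoint $v$ let $A_R^v=\frac1R\int_0^R\Ad e^{irv}\,dr$. If $v$ is $(0,1)$-semicircular and $\nu$ is centered and free from $v$, then
\begin{equation}\label{avg}
\norm{A_R^v\nu}_2\leq(2/R)^{1/2}\norm\nu_2 .
\end{equation}
Indeed, by freeness $\norm{A_R^v\nu}_2^2=\norm\nu_2^2\iint\abs{\phi(\xi-\xi')}^2d\sigma(\xi)d\sigma(\xi')$, where $\sigma$ is the semicircle law and $\phi(\xi)=\frac1R\int_0^Re^{ir\xi}dr$. The density of $\sigma$ is at most $1/\pi$, and $\int\abs\phi^2=2\pi/R$.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
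\textit{Factoriality.} Let $\sum_hf_hu_h$ be central, with $f_h\in\Gamma$. Fix $h$. For a leaf $o$ of large generation $j$ we have $h\in H_{8j}$, so $x_of_h=\epsilon f_hx_o$ with $\epsilon=\varepsilon_{a(o)}(h)$. As $j\to\infty$, $x_o$ is asymptotically free from $f_h$. This forces $\norm{f_h}_2^2=\epsilon\abs{\tau(f_h)}^2$. For $h=0$ we find that $f_0$ is a scalar. For $h\neq0$ we can choose leaves with $\epsilon=-1$, and so $f_h=0$.

(a) and (b): Let $F=W^*(N,w+\sqrt ts)$, where either $w=x$ and $t\geq0$, or $w=z$ and $t=0$. We show that $M\subset F$.

Let $o=(\lambda,i)$ be a key, with $q=q(o)$ and $a=a(o)$. By (W1) and (W2),
$$y_o:=(\gamma_o2^{-8q})^{-1/2}\,\Pi_a(w+\sqrt ts)=x_o+\nu_o\in F,$$
where $\nu_o$ is a linear combination of the $s_h$ and of leaves of generations $j'>16q$. So $\nu_o$ is a centered semicircular element, free from all generators of the chain $\lambda$. The leaves of generation $j'$ contribute variance at most $2^{-j'-8q}$ to $\Pi_aw$, and $\Pi_as$ has variance $2^{-8q}$. In both cases under consideration,
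\begin{equation}\label{noise}
\norm{\nu_o}_2^2\leq\frac{2^{-16q}+t}{\gamma_o}\leq(1+t)2^{-q}.
\end{equation}
In particular $\norm{y_o}\leq2+2\sqrt{1+t}$.

Put $d_i=\dist_2(x_{(\lambda,i)},F)$. The next key $v=x_{(\lambda,i+1)}$ commutes with $x_o$. Let $\hat v=E_Fv$. Then $A_R^{\hat v}y_o\in F$, and $\|e^{irv}-e^{ir\hat v}\|_2\leq rd_{i+1}$. Using (\ref{avg}), we get
$$d_i\leq\norm{A_R^{\hat v}y_o-A_R^vy_o}_2+\norm{A_R^v\nu_o}_2\leq R\,d_{i+1}\norm{y_o}+(2/R)^{1/2}\sqrt{1+t}.$$
Optimizing in $R$ gives $d_i\leq Ld_{i+1}^{1/3}$, where $L\geq1$ depends only on $t$. Iterating, and applying (\ref{noise}) at the last step,
$$d_i\leq L^{3/2}\,d_{i+n}^{\,3^{-n}}\leq L^{3/2}\left[(1+t)\,2^{-4^{i+n}j}\right]^{3^{-n}/2}\xrightarrow[n\to\infty]{}0 .$$
So every key lies in $F$.

Subtracting the keys, we find $f+\sqrt ts\in F$, where $f$ is the part of $w$ coming from the leaves. Let $f_\lambda$ be the part of $f$ in the chain $\lambda$, and let $v=x_{(\lambda,0)}$. Then $f_\lambda$ commutes with $v$, while $f-f_\lambda+\sqrt ts$ is centered and free from $v$. By (\ref{avg}), $f_\lambda=\lim_{R\to\infty}A_R^v(f+\sqrt ts)\in F$. Applying the maps $\Pi_b$ separates the individual leaves. Conjugating by the $u_h$ then gives all generators of $\Gamma$.

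(c): Put $z_h=\alpha_h(z)$ and $F_0=W^*(z_h+\sqrt ts_h:h\in H)$. The algebra $W^*(N,z+\sqrt ts)$ is spanned by the spaces $F_0u_h$, and $s=s_0$ is orthogonal to those with $h\neq0$. Hence $E_ts=E_{F_0}s_0$. We will apply Lemmas \ref{lem:fock} and \ref{lem:cum} to the family $(z_h)_{h\in H}$ in $\Gamma$, over the scalars.

We have $z_h=\sum_v\beta_v(h)x_v$, where for $v=(o,g+H_r)$
$$\beta_v=(\gamma_o2^{-r})^{1/2}\,\varepsilon_{a(o)}1_{g+H_r}\in\ell^2(H),\qquad\norm{\beta_v}^2=\gamma_v:=\gamma_o .$$
The $\beta_v$ belonging to one chain are pairwise orthogonal. If the labels agree, the supports are disjoint. If they differ, then by (W1) the two functions are eigenvectors of a common translation, with opposite eigenvalues.

In a chain of generation $j$, every vertex $v$ satisfies
\begin{equation}\label{nbr}
\sum_{v'\sim v}\gamma_{v'}^2\leq\Lambda:=2\cdot2^{-6j}.
\end{equation}
Indeed, the neighbor above $v$ contributes at most $2^{-30j}$. Below a key with $i=0$ there are at most $2^{8j}$ leaves, each contributing $2^{-14j}$. Below a key with $i\geq1$ there are $2^{6q}$ keys, each contributing $2^{-30q/4}$, and here $q\geq4j$.

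The free cumulant $\kappa_n(x_{v_1},\dots,x_{v_n})$ is the number of admissible pairings whose crossing graph is connected (cf.\ \cite{Leh02}). This follows from the moment-cumulant formula, since the crossing components of a pairing form a non-crossing partition and admissibility is checked on each component separately.

Let $v$ be a leaf vertex of generation $j$. Then $K_1(x_v)=\beta_v$, and $K_n(x_v)=0$ for even $n$. For $p\geq2$,
$$K_{2p-1}(x_v)=\sum_\pi\sum_\varphi\ \bigotimes_{l=1}^{2p-1}\beta_{\varphi(\pi_l)} .$$
Here $\pi$ runs over the connected pairings of $\{0,\dots,2p-1\}$, and $\pi_l$ is the pair containing $l$. The inner sum is over homomorphisms $\varphi$ from the crossing graph of $\pi$ to $\mathcal G$ with $\varphi(\pi_0)=v$. As $\mathcal G$ is a forest, only those $\pi$ with bipartite crossing graph contribute. Such a $\pi$ is a union of two non-crossing pairings, so there are at most $2^{2p}4^p=16^p$ of them.

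For fixed $\pi$, different $\varphi$ give orthogonal tensors, of squared norm $\gamma_v\prod_{V\in\pi,\,V\neq\pi_0}\gamma_{\varphi(V)}^2$. Sum these along a spanning tree of the crossing graph rooted at $\pi_0$. One child of the root is sent to the unique neighbor of $v$, which gives a factor $2^{-30j}$. Each of the other $p-2$ pairs gives at most $\Lambda$, by (\ref{nbr}). Thus
$$\norm{K_{2p-1}(x_v)}_{\ell^2}\leq16^p\,2^{-7j/2}\,2^{-15j}\,\Lambda^{(p-2)/2}.$$

Given $0<t\leq1$, let $j$ be the least odd integer with $2^{-3j}\leq t/64$. Then $2^j$ is comparable to $t^{-1/3}$, and $16\Lambda^{1/2}\leq t/2$. For every leaf vertex $v$ of generation $j$ we obtain
\begin{equation}\label{tail}
\sum_{n\geq2}t^{-n/2}\norm{K_n(x_v)}_{\ell^2}\leq512\,t^{-3/2}\,2^{-37j/2}\leq2^{-14j}.
\end{equation}
Let $y'=2^{-13j/2}\sum_ox_o$, the sum being over the leaves of generation $j$. There are at most $2^{14j}$ terms. So $\norm{y'}_2^2\leq2^j$, and (\ref{tail}) gives $\sum_{n\geq2}t^{-n/2}\norm{K_n(y')}_{\ell^2}\leq1$. Moreover $K_0(y')=0$, and with $k=k_j$,
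$$K_1(y')=2^{-8j}\sum_{b\in B_j}\varepsilon_b1_{H_{8j}}=\delta_0-2^{-k}1_{H_k}.$$
The last term has $\ell^2$ norm $2^{-k/2}\leq2^{-j/32}$. Lemma \ref{lem:cum} now shows that every unit vector $\zeta\in\cV_{(z_h)}(t)$ satisfies
$$t^{-1/2}\abs{\ip{\zeta,e_0}}\leq2^{j/2}+t^{-1/2}2^{-j/32}+1 .$$
By Lemma \ref{lem:fock} and (\ref{fisher}), $\Phi^*(z+\sqrt ts:N)\leq C(t^{-1/3}+t^{-1+1/48})$, which proves (c).

(d): Put $y_t=y+\sqrt ts_1$ and $z_t=z+\sqrt ts_2$, and let $\eta_i$ be the expectation of $s_i$ onto $W^*(y_t,z_t)$. This algebra is contained in $W^*(N,s_1,z_t)$, and $s_1$ is free from $W^*(M,s_2)$. So (c) gives $\norm{\eta_2}_2\leq Ct^{1/96}$. The $t^{-1/2}\eta_i$ are the conjugate variables of $(y_t,z_t)$, and therefore $[y_t,\eta_1]+[z_t,\eta_2]=0$ (see \cite{Voi99}). Hence $\norm{[y,\eta_1]}_2\leq Ct^{1/96}$. By (\ref{avg}),
$$\norm{\eta_1}_2^2=\ip{\eta_1-(A_R^y)^*\eta_1,s_1}+\ip{\eta_1,A_R^ys_1}\leq CRt^{1/96}+(2/R)^{1/2}.$$
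Taking $R=t^{-1/144}$ gives $\norm{\eta_1}_2^2\leq Ct^{1/288}$, and (d) follows.
\end{proof}

\subsection{Amenability}

In this subsection $N=\C$, so that $m_\bX(1)=d-\Phi^*(\bX+\bS)$.

\begin{thm}\label{thm:amen}
Let $(M,\tau)$ be a tracial von Neumann algebra.
\begin{enumerate}[(a)]
\item If $M$ is amenable, then $m_\bX(t)\leq8t$ for every finite self-adjoint tuple $\bX$ in $M$ and every $t>0$.
\item If $M$ is not amenable, there are finite self-adjoint tuples $\bX$ in $M$, with $\norm\bX_2$ arbitrarily large, such that $m_\bX(t)\geq\norm\bX_2^2-1$ for all $t\geq1$.
\end{enumerate}
\end{thm}

Part (a) rests on a bound for the correlation of a unitary orbit with a semicircular family. The unitary is allowed to depend on that family.

\begin{lem}\label{lem:width}
Let $B$ be a finite-dimensional subalgebra of a tracial von Neumann algebra $\mathcal M$, let $\bX$ be a self-adjoint $d$-tuple in $B$, and let $\bS\subset\mathcal M$ be a free semicircular $d$-tuple, free from $B$. For every unitary $u\in\mathcal M$,
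$$\Big|\sum_i\tau\big(s_i(ux_iu^*-x_i)\big)\Big|\leq2\norm{u\bX u^*-\bX}_2 .$$
\end{lem}
\begin{proof}
Since $B$ is finite-dimensional, $\psi(a\otimes b^\op)=\tau(u^*aub)$ defines a state on $C^*(B,\bS)\otimes B^\op$. Represent $C^*(B,\bS)$ faithfully on the Fock space over $B$, and extend $\psi$ to a state on $C^*(B,\ell_1,\dots,\ell_d)\otimes B^\op$. We write $\ell_i$ for $\ell_i\otimes1$. Put $D_i=1\otimes x_i^\op-x_i\otimes1$. The sum to be estimated is
$$\psi\Big(\sum_i\ell_iD_i\Big)+\psi\Big(\sum_i\ell_i^*D_i\Big),$$
and $\rho^2:=\norm{u\bX u^*-\bX}_2^2=\psi(\sum_iD_i^2)$.

The first term is at most $\rho$ in modulus, by the Cauchy--Schwarz inequality and $\ell_i^*\ell_j=\delta_{ij}$. For the second, take the polar decomposition of the column $(D_i)$. It reads $D_i=V_i\abs D$, with $\abs D^2=\sum_iD_i^2$, $V_i\in B\otimes B^\op$ and $\sum_iV_i^*V_i\leq1$. Using $\ell_i^*b\ell_j=\delta_{ij}\tau(b)$ and $\psi(1\otimes b^\op)=\tau(b)$, we find
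$$\Big|\psi\Big(\sum_i\ell_i^*V_i\abs D\Big)\Big|^2\leq\rho^2\,\psi\Big(\sum_{i,j}\ell_i^*V_iV_j^*\ell_j\Big)=\rho^2\sum_i(\tau\otimes\tau)(V_iV_i^*)\leq\rho^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amen}]
(a): By scaling, assume $t=1$, and write $m=m_\bX(1)$. We may assume $M=W^*(\bX)$, which is hyperfinite by Connes' theorem \cite{Con76}. Let $F=W^*(\bX+\bS)$, and embed $\widetilde M*_F\widetilde M$ in a $\mathrm{II}_1$ factor $\mathcal M$, preserving the trace. Identify $\widetilde M$ with the first copy, and let $\theta:\widetilde M\to\mathcal M$ be the second. Then $E_{\widetilde M}\theta(\bX)=E_F\bX$. As $E_F\bX-\bX=\bS-E_F\bS$, we get
$$\norm{\theta(\bX)-\bX}_2^2=2m,\qquad\sum_i\tau\big(s_i(\theta(x_i)-x_i)\big)=m .$$
On a finite-dimensional $B\subset M$, the map $\theta$ is implemented by a unitary of $\mathcal M$. Apply Lemma \ref{lem:width} to $E_B\bX$, and let $B$ increase to $M$. This gives $m\leq2\sqrt{2m}$, so $m\leq8$.

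(b): By Haagerup's criterion \cite[Lemma 2.2]{Haa85}, a non-amenable finite von Neumann algebra contains a non-zero central projection $p$ and unitaries $u_1,\dots,u_l$ with
$$\rho:=\Big\|\sum_ipu_i\otimes\overline{pu_i}\Big\|_{\min}<l .$$
List the real and imaginary parts of the $l^k$ products $pu_{i_1}\cdots u_{i_k}$. If $v=a+ib$ with $a,b$ self-adjoint, then $a\otimes\bar a+b\otimes\bar b$ is the real part of $v\otimes\bar v$. So after multiplying the list by $(2^9\rho^k)^{-1/2}$, we have a self-adjoint tuple $\bX$ with
$$\Big\|\sum_ix_i\otimes\bar x_i\Big\|_{\min}\leq2^{-9},\qquad\norm\bX_2^2=2^{-9}\tau(p)(l/\rho)^k .$$
The last quantity tends to infinity with $k$. The moments of $\bX$ satisfy
$$\sum_{\abs w=n}\abs{\tau(x_{w_1}\cdots x_{w_n})}^2=(\tau\otimes\bar\tau)\Big[\Big(\sum_ix_i\otimes\bar x_i\Big)^n\Big]\leq2^{-9n}.$$
There are at most $4^n$ non-crossing partitions of $n$ points, and their M\"obius function is bounded by $4^n$ \cite{NS06}. By M\"obius inversion, the tensor of $n$-th free cumulants of $\bX$ has $\ell^2$ norm at most $16^n2^{-9n/2}=2^{-n/2}$. For $t\geq1$, Lemmas \ref{lem:fock} and \ref{lem:cum} give
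$$\norm{E_t\bX}_2^2\leq\sum_i\sum_{n\geq0}t^{-n}\norm{K_n(x_i)}_{\ell^2}^2\leq\sum_{n\geq1}2^{-n}=1.\qedhere$$
\end{proof}

\subsection{Non-microstates free entropy}

Recall from \cite{Voi98a} that
$$\chi^*(\bX:N)=\frac12\int_0^\infty\left[\frac d{1+t}-\Phi^*(\bX+\sqrt t\bS:N)\right]dt+\frac d2\log(2\pi e).$$
Thus $\chi^*(\bX:N)>-\infty$ exactly when $\Phi^*(\bX+\sqrt t\bS:N)$ is integrable on $(0,1)$. Substituting (\ref{fisher}),
\begin{equation}\label{chi}
\chi^*(\bX+\sqrt t\bS:N)=\frac d2\log(2\pi et)+\frac12\int_t^\infty\frac{m_\bX(r)}{r^2}\,dr .
\end{equation}
The non-microstates dimension is $\delta^*(\bX:N)=d-\liminf_{t\to0}\chi^*(\bX+\sqrt t\bS:N)/\log\sqrt t$. By (\ref{chi}),
\begin{equation}\label{delta}
\delta^*(\bX:N)=\limsup_{t\to0}\frac1{\abs{\log t}}\int_t^1\frac{m_\bX(r)}{r^2}\,dr=d-\liminf_{t\to0}\frac1{\abs{\log t}}\int_t^1\Phi^*(\bX+\sqrt r\bS:N)\,dr .
\end{equation}
The third condition below is the version over $N$ of the non-microstates 1-boundedness considered in \cite{Shl21}.

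\begin{cor}\label{cor:inv}
Each of the following depends only on the $*$-algebra generated by $N$ and $\bX$:
\begin{enumerate}[(1)]
\item $\bX\subset W^*(N,\bX+\sqrt t\bS)$ for all $t>0$;
\item $\bX\subset W^*(N,\bX+\sqrt t\bS)$ for all sufficiently small $t>0$;
\item $\chi^*(\bX+\sqrt t\bS:N)\leq\frac d2\log t+O(1)$ as $t\to0$;
\item $\delta^*(\bX:N)=0$.
\end{enumerate}
Among tuples of a fixed length $d$, so does each of the following:
\begin{enumerate}[(1)]
\setcounter{enumi}{4}
\item $\chi^*(\bX:N)>-\infty$;
\item $\delta^*(\bX:N)=d$.
\end{enumerate}
None of the six is determined by the inclusion $N\subset W^*(N,\bX)$, even when $d=1$, $N$ is diffuse abelian and $W^*(N,\bX)$ is a factor.
\end{cor}
\begin{proof}
The invariance of (1)--(4) follows from Theorem \ref{thm:alg}(a), together with (\ref{chi}) and (\ref{delta}). Each of (5) and (6) implies that $\liminf_{r\to0}r\,\Phi^*(\bX+\sqrt r\bS:N)=0$. So Theorem \ref{thm:alg}(b) applies, and integrating its inequality gives their invariance. In Theorem \ref{thm:ex}, the element $x$ satisfies (1)--(4) and fails (5) and (6), while for $z$ it is the other way around.
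\end{proof}

\begin{rem}
The pairs $(y,x)$ and $(y,z)$ of Theorem \ref{thm:ex} both generate $M$. The first satisfies (\ref{rec}), so $M$ is strongly 1-bounded by \cite[Lemma 2.1]{MS25}. For the second, part (d) gives $\chi^*(y,z)>-\infty$. Thus (\ref{rec}) for one generating set does not exclude finite absolute entropy $\chi^*$ for another.
\end{rem}

We finish with the entropy form of the amenability criterion. It separates logarithmic from linear growth in the variance.

\begin{cor}
For a tracial von Neumann algebra $M$ the following are equivalent, where $\bX$ ranges over the self-adjoint tuples in $M$ of all finite lengths $d$:
\begin{enumerate}[(1)]
\item $M$ is amenable;
\item $\Phi^*(\bX+\bS)\geq d-8$ for all $\bX$;
\item $\sup_\bX\,[d-\Phi^*(\bX+\bS)]<\infty$;
\item $\chi^*(\bX+\bS)-\chi^*(\bS)\leq4+4\log(1+\norm\bX_2^2)$ for all $\bX$.
\end{enumerate}
If they fail, there are $\bX$ with $\norm\bX_2$ arbitrarily large and $\chi^*(\bX+\bS)-\chi^*(\bS)\geq\frac12(\norm\bX_2^2-1)$.
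\end{cor}
\begin{proof}
The equivalence of (1), (2) and (3) is Theorem \ref{thm:amen} at $t=1$. By (\ref{chi}),
$$\chi^*(\bX+\bS)-\chi^*(\bS)=\frac12\int_1^\infty\frac{m_\bX(r)}{r^2}\,dr .$$
If $M$ is amenable, then $m_\bX(r)\leq\min(8r,\norm\bX_2^2)$, and integrating gives (4). Otherwise the tuples of Theorem \ref{thm:amen}(b) give the stated lower bound, which contradicts (4).
\end{proof}

\end{document}
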